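\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{note}[thm]{Note}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\CCat}{\mathbf{C}}

\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
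\DeclareMathOperator{\im}{im}

\begin{document}

\title[A short proof of stability for subspace arrangements]{A short proof of representation stability for linear subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gadish proved that a continuous, normal, finitely-generated family of linear subspace arrangements, indexed by a category $\CCat$ of $\FI$ type, has cohomology groups that form free and finitely-generated $\CCat$-modules. His argument passes through a functorial version of the Goresky--MacPherson formula. We give a direct proof, in which the cohomology is never computed. Restriction to a neighborhood of a point defines commuting projections on cohomology, and then:
\begin{itemize}
\item Freeness is a formal consequence of these projections.
\item Finite generation follows from one Mayer--Vietoris induction.
\end{itemize}
The proof covers singular and $\ell$-adic cohomology together, respects the Galois action, and allows integral coefficients.
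\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a finite set of linear subspaces of a vector space $V$, and let $\M(A)=V-\cup A$ be its complement. When such arrangements form a diagram indexed by a category $\CCat$, the groups $\Ho^i(\M(A))$ form a \emph{$\CCat$-module}. The basic example also shows the idea of this paper.

\begin{example}\label{ex:braid}
For the braid arrangement in $\C^n$ the complement is the space of $n$ distinct ordered points in the plane. Given $S\subseteq\{1,\ldots,n\}$, move the points labeled outside $S$ far away. On cohomology this is a projection onto the classes that involve only the points of $S$. After rescaling, the operation has a second description: it restricts a class to a small neighborhood of a generic point of $\ker(\C^n\to\C^S)$.
\end{example}

Church--Farb \cite{CF} discovered representation stability in this example, and Church--Ellenberg--Farb \cite{CEF} used the first description to show that its cohomology is an $\FI\#$-module, and hence free. Gadish \cite{Ga} extended freeness and finite generation to arbitrary linear subspaces, to all categories of $\FI$ type, and to $\ell$-adic cohomology over any field. The consequences for characters are developed in \cite{Ga2}.

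The proof in \cite{Ga} starts from the formula of Goresky--MacPherson \cite{GM} and Bj\"orner--Ekedahl \cite{BE}, which expresses the cohomology through the homology of the intersection poset. It needs this formula to be functorial, and then analyzes the poset and its $\CCat$-orbits. Other proofs of the formula, by resolutions of sheaves, appear in \cite{DGM,Ch,Pe,Tos}. Petersen \cite{Pe} and Tosteson \cite{Tos} use the resulting spectral sequences to prove finite generation over $\FI$ for general configuration spaces, and Rapp \cite{Ra} reproves stability for diagonal arrangements. We know of no earlier proof of Gadish's full theorem that avoids the formula.

Our observation is that the second description in Example \ref{ex:braid} makes sense for every arrangement over every field, and that it is enough to prove the theorem:
\begin{enumerate}
\item[\textbf{(I)}] Every linear subspace $K\subseteq V$ defines a projection $e_K$ on $\Ho^i(\M(A))$, and $e_Ke_{K'}=e_{K+K'}$.
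\item[\textbf{(II)}] Let $K$ range over the kernels of the linear maps attached to non-invertible morphisms of $\CCat$. The classes killed by all these $e_K$ generate the cohomology freely.
\item[\textbf{(III)}] If such a class is nonzero and has degree $i\geq1$, then some intersection of at most $i$ members of $A$ contains none of the kernels. This can happen at only finitely many objects of $\CCat$, up to isomorphism.
\end{enumerate}
No poset homology, spectral sequence or weight argument appears. The only complement whose cohomology we need to know is that of a single subspace.

\subsection{Statement of the results}
We work in either of two settings.

\smallskip\noindent\textbf{Topological:} The ground field is $k=\C$, and $\Ho^*$ is singular cohomology with coefficients in a commutative Noetherian ring $R$.

\smallskip\noindent\textbf{\'Etale:} The ground field $k$ is arbitrary, and $\Ho^*(X)=\Ho^*_{\text{\'et}}(X_{\bar k};R)$, where $R$ is $\Z/\ell^n$, $\Z_\ell$ or $\Q_\ell$ for a prime $\ell$ invertible in $k$.

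\smallskip The terms in the following statement are defined in \S\ref{sec:prelim}. For $R=\Q$ and $R=\Q_\ell$ it gives the main theorem of \cite{Ga}.

\begin{thmx}[\textbf{Freeness and finite generation}]\label{thm:main}
Suppose that $\mathcal{A}_\bullet$ is a continuous and normal $\CCat$-arrangement with complements $\M^\bullet$, where $\CCat$ is of $\FI$ type. Fix $i\geq0$.
\begin{enumerate}
\item The $\CCat$-module $\Ho^i(\M^\bullet)$ is free. More precisely, there are canonical $\Aut(c)$-submodules $P_c\subseteq \Ho^i(\M^c)$ for which the natural map
$$
\bigoplus_{c}\Ind_c(P_c)\longrightarrow \Ho^i(\M^\bullet)
$$
is an isomorphism. The sum is over isomorphism classes of objects.
\item If $\mathcal{A}_\bullet$ is finitely-generated, then so is $\Ho^i(\M^\bullet)$. When $i=0$ we assume here that $\CCat$ has finitely many connected components.
\end{enumerate}
In the \'etale setting, (1) is an isomorphism of $\CCat$-modules with values in $\Gal(\bar k/k)$-representations.
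\end{thmx}

\begin{note}[\textbf{Degree zero}]
The proviso for $i=0$ is tacit in \cite{Ga}, where every category in the applications is connected. It cannot be dropped. An infinite discrete category is of $\FI$ type, and the empty arrangement on it has $\Ho^0=R$ at every object, which is not finitely-generated.
\end{note}

Theorem \ref{thm:main} is proved in \S\ref{sec:proof}. Explicit bounds on the degrees of the generators are recorded in \S\ref{sec:application}.

\subsection{Acknowledgments}
Several ideas are borrowed. Localizing at a generic point of an intersection goes back to Brieskorn \cite{Br} for hyperplanes (see also Davis \cite{Da}), and Totaro \cite{Tot} computes the corresponding stalks for configuration spaces. Removing one subspace at a time is the usual deletion--restriction method \cite{OT}. Decomposing a module by commuting projections is the mechanism of Solomon's M\"obius algebra \cite{So}. Step 3 adapts the classification of $\FI\#$-modules in \cite{CEF}, of which Lack--Street \cite{LS} give a general categorical form. The framework is Gadish's \cite{Ga}. So are the use of subspaces that contain no kernel (he calls them \emph{primitive}) and the short argument for Lemma \ref{lem:pushouts}, which we include in full; that lemma is property (F) of Sam--Snowden \cite{SS}.

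\section{Preliminaries}\label{sec:prelim}
We first recall the definitions from \cite{Ga}. For objects of a small category $\CCat$, write $G_d=\Aut(d)$, and write $c\leq d$ if there is a morphism $c\to d$.

\begin{definition}[\textbf{$\FI$ type}]
The category $\CCat$ is \emph{of $\FI$ type} if:
\begin{itemize}
\item All morphisms are monic and all endomorphisms are invertible.
\item Below each object there are finitely many isomorphism classes.
\item Any two morphisms $c\to d$ differ by an element of $G_d$.
\item Pullbacks exist, and every diagram $c_1\leftarrow p\to c_2$ has a \emph{weak push-out}: a completion to a pullback square that is initial among such completions.
\end{itemize}
\end{definition}
If $f:c\to d$ and $g:d\to c$ are morphisms, then $fg$ and $gf$ are invertible, and so $f$ is invertible. Hence the source of a non-invertible morphism has strictly fewer isomorphism classes below it than the target has. We replace $\CCat$ by a skeleton, so that isomorphic objects are equal.

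\begin{definition}[\textbf{$\CCat$-arrangements}]
A \emph{$\CCat$-arrangement} $\mathcal{A}_\bullet$ assigns to each object $d$ a finite-dimensional $k$-vector space $V^d$ and a finite set $L_d$ of linear subspaces, closed under intersection. To each $f:c\to d$ it functorially assigns a linear surjection $V(f):V^d\to V^c$ such that $V(f)^{-1}(x)\in L_d$ for all $x\in L_c$. Set
$$
\M^d=V^d-\cup L_d,\qquad K_f=\ker V(f).
$$
The $\CCat$-arrangement is called:
\begin{itemize}
\item \emph{continuous} if $V^\bullet$ turns pullback squares into push-out squares;
\item \emph{normal} if for every $f:c\to d$, each member of $L_d$ containing $K_f$ equals $V(f)^{-1}(x)$ for some $x\in L_c$;
\item \emph{finitely-generated} if there are finitely many $x_a\in L_{c_a}$ such that each member of each $L_d$ is an intersection of subspaces $V(g)^{-1}(x_a)$ with $g:c_a\to d$.
\end{itemize}
\end{definition}

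\begin{definition}[\textbf{$\CCat$-modules}]
A \emph{$\CCat$-module} is a functor from $\CCat$ to $R$-modules. It is \emph{finitely-generated} if the images of finitely many elements span all of its values. It is \emph{free} if it is a direct sum of modules
$$
\Ind_c(P)=R[\Hom(c,\bullet)]\otimes_{R[G_c]}P,
$$
where $P$ is an $R[G_c]$-module. The $\CCat$-module $\Ho^i(\M^\bullet)$ sends $f$ to $f_*=V(f)^*$.
\end{definition}

We turn to cohomology. In the topological setting, a \emph{neighborhood} of $v\in V$ is an open set $N\ni v$. In the \'etale setting we extend scalars to $\bar k$, points are $\bar k$-points, and ``open'' means Zariski open. A \emph{neighborhood} of $v$ is then an \'etale map $N\to V$ with a chosen point over $v$, and $U\cap N$ stands for $U\times_VN$. In both settings the image of $N$ is open, and $N$ is a neighborhood of every point of its image. In both, a nonempty Zariski open subset of a vector space is dense and connected.

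\begin{definition}[\textbf{Germs}]
For $U\subseteq V$ open and any $v\in V$, let
$$
\Ho^i(U)_v=\varinjlim_N \Ho^i(U\cap N),
$$
a filtered colimit over the neighborhoods of $v$. The image of $\alpha\in\Ho^i(U)$ in this group is its \emph{germ} at $v$. In the \'etale setting we take germs only when $R=\Z/\ell^n$.
\end{definition}

The following textbook facts are the only results that we quote. For the \'etale versions see \cite[III.2, VI.4, VI.5]{Mi}.

\begin{fact}[\textbf{Cohomological input}]\label{fact}
Two open sets have a natural Mayer--Vietoris sequence. For a smooth variety $X$, the $R$-module $\Ho^i(X)$ is finitely generated, and $\Ho^i(X)\to\Ho^i(X\times\mathbb{A}^m)$ is an isomorphism. For a linear subspace $x\subseteq V$ of codimension $\cd(x)=s$:
\begin{enumerate}
\item $\Ho^i(V-x)=0$ unless $i=0$ or $i=2s-1$.
\item If $v\in x$, then $\Ho^i(V-x)\to\Ho^i(V-x)_v$ is an isomorphism.
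\end{enumerate}
\end{fact}
Topologically, (1) and (2) hold because $B-x\simeq V-x\simeq S^{2s-1}$ for every ball $B$ centered on $x$. In the \'etale setting they are read off from the Gysin sequence
$$
\cdots\to\Ho^{i-2s}(x\cap N)(-s)\to\Ho^i(N)\to\Ho^i(N-x)\to\cdots,
$$
taken for $N=V$ and in the colimit over $N$: both $V$ and $x$ have the cohomology of a point, globally as well as at $v$.

\section{Steps of the proof}\label{sec:proof}
Let $A$ and $B$ denote finite sets of linear subspaces of $V$, not necessarily closed under intersection. Abbreviate $\Ho^i(A)=\Ho^i(\M(A))$. Write $A_v$ and $A_K$ for the sets of members of $A$ that contain a point $v$ or a subspace $K$, and set $A\wedge B=\{x\cap y\mid x\in A,\ y\in B\}$. The open sets $\M(A)$ and $\M(B)$ have intersection $\M(A\cup B)$ and union $\M(A\wedge B)$, so their Mayer--Vietoris sequence is
\begin{equation}\label{eq:MV}
\cdots\to\Ho^i(A)\oplus\Ho^i(B)\to\Ho^i(A\cup B)\overset{\delta}{\to}\Ho^{i+1}(A\wedge B)\to\cdots.
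\end{equation}
In the \'etale setting we take $R=\Z/\ell^n$ until Note \ref{note:ladic}.

\subsection{Step 1 - Splitting at a point}

\begin{lem}[\textbf{Germs see the subspaces through the point}]\label{lem:germ}
For every $v\in V$ the composition
$
\Ho^i(A_v)\to\Ho^i(A)\to\Ho^i(A)_v
$
is an isomorphism.
\end{lem}
\begin{proof}
The sets $\M(A)$ and $\M(A_v)$ agree near $v$, so we may assume that $A=A_v$. Induct on $|A|$. If $A$ is empty, both sides are the cohomology of a point, and $|A|=1$ is Fact \ref{fact}(2). Otherwise write $A=A'\sqcup\{z\}$. The sets $A'$, $\{z\}$ and $A'\wedge\{z\}$ are smaller than $A$, and all of their members contain $v$. Filtered colimits are exact, so the germs also fit into an exact sequence \eqref{eq:MV}. The five lemma finishes the proof.
\end{proof}

Thus $\Ho^i(A)$ is the direct sum of $\Ho^i(A_v)$ and the submodule of classes with zero germ at $v$.

\begin{definition}[\textbf{The projection at a point}]
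Let $e_v$ be the projection of $\Ho^i(A)$ whose image is $\Ho^i(A_v)$ and whose kernel consists of the classes with zero germ at $v$.
\end{definition}

For each $\alpha\in\Ho^i(A)$, the class $\alpha-e_v\alpha$ vanishes on some neighborhood of $v$. Its germs at nearby points are then zero as well, which means that
\begin{equation}\label{eq:near}
e_w\alpha=e_we_v\alpha\qquad\text{for all $w$ in some open set containing $v$.}
\end{equation}

\subsection{Step 2 - Commuting projections}
The projection $e_v$ depends only on the subset $A_v\subseteq A$. To see this, let $S$ be the set of all $v$ for which $A_v$ is a given subset. It is Zariski open in the intersection of that subset, and is therefore connected. For $v,w\in S$ the projections $e_v$ and $e_w$ have the same image, so $e_we_v=e_v$. By \eqref{eq:near} the function $v\mapsto e_v\alpha$ is locally constant on $S$, hence constant.

\begin{definition}[\textbf{The projection along a subspace}]
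Let $K\subseteq V$ be any linear subspace. A point $v\in K$ is \emph{generic} if $A_v=A_K$; such points form a dense Zariski open subset of $K$. Define $e_K=e_v$ for any generic $v\in K$.
\end{definition}

\begin{prop}[\textbf{Properties of the projections}]\label{prop:e}
\leavevmode
\begin{enumerate}
\item The restriction $\Ho^i(A_K)\to\Ho^i(A)$ is injective, and $e_K$ is a projection onto its image. It depends only on the subset $A_K\subseteq A$.
\item Let $\pi:V\to W$ be linear, and let $B$ be a finite set of subspaces of $W$ whose preimages belong to $A$. Then $e_K\pi^*=\pi^*e_{\pi(K)}$ on $\Ho^i(B)$.
\item The projection $e_K$ commutes with all maps in \eqref{eq:MV}.
\item $e_Ke_{K'}=e_{K+K'}$. In particular, the projections commute.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) has already been shown. For (2) and (3), note that a map intertwines two projections whenever it respects their images and their kernels.

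Since $\pi$ sends $\M(A_v)$ into $\M(B_{\pi v})$, the map $\pi^*$ sends $\Ho^i(B_{\pi v})$ into $\Ho^i(A_v)$. It also sends classes that vanish near $\pi v$ to classes that vanish near $v$. So $e_v\pi^*=\pi^*e_{\pi v}$. If $v$ is generic in $K$ then $\pi v$ is generic in $\pi(K)$, and (2) follows.

The case $\pi=\Id$ covers the restriction maps in \eqref{eq:MV}. By naturality, $\delta$ preserves vanishing on a neighborhood of $v$. It also respects the images of $e_v$, again by naturality, because $(A\cup B)_v=A_v\cup B_v$ and $(A\wedge B)_v=A_v\wedge B_v$. Taking $v\in K$ generic for both $A$ and $B$ proves (3).

For (4), fix $\alpha$ and a generic point $v\in K'$. The open set in \eqref{eq:near} meets $K+K'$, so it contains a generic point of $K+K'$. Hence $e_{K+K'}\alpha=e_{K+K'}e_{K'}\alpha$. The class $e_{K'}\alpha$ is restricted from $\Ho^i(A_{K'})$. On that group $e_{K+K'}=e_K$ by (1), since a member of $A_{K'}$ contains $K+K'$ exactly when it contains $K$. Restriction commutes with the projections, so $e_{K+K'}e_{K'}\alpha=e_Ke_{K'}\alpha$.
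\end{proof}

\begin{note}[\textbf{Galois action and $\ell$-adic coefficients}]\label{note:ladic}
If $A$ and $K$ are defined over $k$, then $\Gal(\bar k/k)$ preserves $\Ho^i(A_K)$ and permutes the generic points of $K$. So it respects the image and kernel of $e_K$, and commutes with $e_K$. The change of coefficients $\Z/\ell^{n+1}\to\Z/\ell^n$ also respects this image and kernel. The projections and all of their properties therefore pass to the inverse limit $\Z_\ell$, and then to $\Q_\ell$. The sequence \eqref{eq:MV} stays exact in the limit because its terms are finite. Germs are not needed again, and from now on $R$ is any of our coefficient rings.
\end{note}

For a family $\K$ of subspaces of $V$, define
$$
E_\K=\prod_{K\in\K}(1-e_K).
$$
On each $\Ho^i(A)$ the factors are commuting projections, and only finitely many of them are distinct. So $E_\K$ is well-defined and commutes with the maps in \eqref{eq:MV}. It is the projection onto the first summand of
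\begin{equation}\label{eq:split}
\Ho^i(A)=\Big(\bigcap_{K\in\K}\ker e_K\Big)\oplus\Big(\sum_{K\in\K}\im e_K\Big).
\end{equation}

\subsection{Step 3 - Freeness}
Let $\mathcal{A}_\bullet$ be continuous and normal, and write $H_d=\Ho^i(\M^d)$. For $f:c\to d$, denote the projection $e_{K_f}$ of $H_d$ by $e_f$. Each of the two hypotheses translates into one property of these projections.

\begin{lem}[\textbf{Normality and continuity}]\label{lem:translate}
Let $f:c\to d$ be a morphism.
\begin{enumerate}
\item The map $f_*:H_c\to H_d$ is injective, and its image is $\im e_f$.
\item If $f':p\to b$ is the pullback of $f$ along $g:b\to d$, then $e_fg_*=g_*e_{f'}$.
\end{enumerate}
\end{lem}
\begin{proof}
By normality, the complement of $(L_d)_{K_f}$ is $V(f)^{-1}(\M^c)\cong\M^c\times K_f$, whose cohomology is identified with $H_c$ by $V(f)^*$. So (1) is Proposition \ref{prop:e}(1). By continuity, $V^p$ is the push-out of $V(f)$ and $V(g)$, which is $V^b/V(g)(K_f)$. Thus $K_{f'}=V(g)(K_f)$, and (2) is Proposition \ref{prop:e}(2).
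\end{proof}

\begin{definition}[\textbf{The free generators}]
Let $\K_d$ be the family of kernels $K_f$, where $f$ ranges over the non-invertible morphisms into $d$. Set
$$
P_d=E_{\K_d}H_d=\{\alpha\in H_d\mid e_f\alpha=0\text{ for all non-invertible } f:c\to d\}.
$$
\end{definition}
The pullback of a non-invertible morphism along an automorphism is non-invertible, so $P_d$ is $G_d$-stable by Lemma \ref{lem:translate}(2). We obtain a map of $\CCat$-modules
$$
\Phi:\bigoplus_c\Ind_c(P_c)\longrightarrow H_\bullet,\qquad f\otimes\alpha\mapsto f_*\alpha.
$$
In the \'etale setting the maps $V(f)$ are defined over $k$. Hence the $f_*$ are Galois-equivariant, the $P_c$ are Galois-stable by Note \ref{note:ladic}, and $\Phi$ is Galois-equivariant.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By \eqref{eq:split} and Lemma \ref{lem:translate}(1), $H_d$ is spanned by $P_d$ and the images $f_*H_c$ with $f$ non-invertible. Induction on the number of objects below $d$ shows that $\Phi$ is surjective.

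For injectivity, take a nonzero element of the source at $d$. Collecting terms, write it as $\xi=\sum_j f_j\otimes\alpha_j$, where $f_j:c_j\to d$, $0\neq\alpha_j\in P_{c_j}$, and no two of the $f_j$ differ by an automorphism of their source. The $f_j$ are then partially ordered by factorization. Number them so that no $f_j$ with $j\neq1$ factors through $f_1$.

For $j\neq 1$, the pullback $f_j'$ of $f_1$ along $f_j$ is therefore non-invertible, and
$$
e_{f_1}(f_j)_*\alpha_j=(f_j)_*e_{f_j'}\alpha_j=0.
$$
By Lemma \ref{lem:translate}(1) it follows that $e_{f_1}\Phi(\xi)=(f_1)_*\alpha_1\neq0$.
\end{proof}

\subsection{Step 4 - Finite generation}
It remains to show that almost all of the $P_d$ vanish. The main point concerns a single arrangement.

\begin{lem}[\textbf{Few subspaces suffice}]\label{lem:few}
Let $\K$ be a family of subspaces of $V$, let $i\geq1$, and suppose that all members of $A$ have codimension at least $s\geq 1$. If $E_\K\Ho^i(A)\neq0$, then there are $y_1,\ldots,y_n\in A$, with $1\leq n\leq i+2-2s$, whose intersection contains no member of $\K$.
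\end{lem}
\begin{proof}
Write $E=E_\K$, and induct on $|A|$ for all $i$ and $s$ at once. Since $\Ho^i(V)=0$, the set $A$ is nonempty.

If $A=\{x\}$, then Fact \ref{fact}(1) gives $i=2\cd(x)-1$, so $i+2-2s\geq1$. If $x$ contained some $K\in\K$, we would have $e_K=1$ and $E=0$. So we can take $y_1=x$.

Otherwise write $A=A'\sqcup\{z\}$. If $E\Ho^i(A')$ or $E\Ho^i(\{z\})$ is nonzero, we are done by induction. Assume that both vanish. Then $\M(A)\neq\M(A')$, so $z$ lies in no member of $A'$, and all members of $A'\wedge\{z\}$ have codimension at least $s+1$. The image of $E$ is a direct summand of the exact sequence \eqref{eq:MV}, so it is exact, and we get an injection
$$
0\neq E\Ho^i(A)\hookrightarrow E\Ho^{i+1}(A'\wedge\{z\}).
$$
By induction there are at most $(i+1)+2-2(s+1)=i+1-2s$ subspaces $y_j\cap z$, with $y_j\in A'$, whose intersection contains no member of $\K$. These $y_j$ together with $z$ are the required members of $A$.
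\end{proof}

\begin{lem}[\textbf{Common factorizations}]\label{lem:pushouts}
For objects $c_1,\ldots,c_n$ there is a finite set $D$ of iterated weak push-outs of $c_1,\ldots,c_n$ with the following property: any morphisms $g_j:c_j\to d$, $1\leq j\leq n$, all factor through a single morphism $b\to d$ with $b\in D$.
\end{lem}
\begin{proof}
For $n=1$ take $D=\{c_1\}$. By induction it suffices to treat $n=2$. Let $p$ be the pullback of $g_1$ and $g_2$, and let $b$ be the weak push-out of $c_1\leftarrow p\to c_2$. The universal property gives the required morphism $b\to d$. Since $G_{c_j}$ is transitive on $\Hom(p,c_j)$, the diagram $c_1\leftarrow p\to c_2$ is determined up to isomorphism by the object $p$, and hence so is $b$. There are finitely many $p\leq c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The $P_d$ generate $H_\bullet$, and each is a finitely generated $R$-module. So it suffices to show that only finitely many are nonzero. Suppose that $P_d\neq0$. Then $\M^d$ is nonempty, so all members of $L_d$ have codimension at least $1$.

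Let $i\geq1$. Choose finitely many generators $x_a\in L_{c_a}$, and let $A\subseteq L_d$ consist of the subspaces $V(g)^{-1}(x_a)$ with $g:c_a\to d$. Then $\M(A)=\M^d$, and $P_d=E_{\K_d}\Ho^i(A)$ by Proposition \ref{prop:e}(2). Lemma \ref{lem:few} with $s=1$ gives morphisms $g_j:c_{a_j}\to d$, for $1\leq j\leq n\leq i$, such that
$$
y=V(g_1)^{-1}(x_{a_1})\cap\ldots\cap V(g_n)^{-1}(x_{a_n})
$$
contains no member of $\K_d$. Factor all the $g_j$ through $f:b\to d$ as in Lemma \ref{lem:pushouts}. Then $K_f\subseteq K_{g_j}$ for every $j$, so $K_f\subseteq y$. Therefore $f$ is invertible and $d=b$. There are finitely many lists $(a_1,\ldots,a_n)$ with $n\leq i$, and finitely many $b$ for each list.

Let $i=0$. The complements are connected, so every $e_f$ is the identity of $H_d$, and thus every morphism into $d$ is invertible. Given morphisms $d\to b\leftarrow c$, the projection $d\times_bc\to d$ is then invertible, and so $d\leq c$. It follows that $d$ maps to every object of its connected component. Hence each component contains at most one such $d$.
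\end{proof}

\section{Application}\label{sec:application}
The stable ranges in \cite{Ga} come from bounds on the degrees of the generators. The proof above supplies these bounds as well.

\begin{cor}[\textbf{Degrees of the generators}]
Let $\mathcal{A}_\bullet$ be as in Theorem \ref{thm:main}, generated by subspaces $x_a\in L_{c_a}$, and let $i\geq1$. Suppose that the codimension of every member of every $L_d$ is divisible by $r\geq1$. If $P_d\neq0$, then $d$ is an iterated weak push-out of at most $\lfloor i/(2r-1)\rfloor$ of the objects $c_a$, with repetitions allowed.
\end{cor}
\begin{proof}
In the inductive step of Lemma \ref{lem:few}, the pair $(i,s)$ can now be replaced by $(i+1,s+r)$. The quantity
$$
1+\frac{i+1-2s}{2r-1}
$$
drops by exactly $1$ under this replacement, and it is at least $1$ in the base case. So it bounds $n$. Repeat the proof of Theorem \ref{thm:main}(2) with $s=r$.
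\end{proof}

For $r=1$ this is the general bound of \cite{Ga}. Over $\FI^m$ a weak push-out is at most the coordinatewise sum. Thus generators in multi-degree $\bar n$ give cohomology of multi-degree at most $\lfloor i/(2r-1)\rfloor\bar n$. This includes the bound $\lfloor i/r\rfloor\bar n$ obtained in \cite{Ga} for spaces of configurations in $\C^r$.

\end{document}
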